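\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calP{\mathcal{P}}
\newcommand\calN{\mathcal{N}}
\newcommand\calK{\mathcal{K}}
\newcommand\calT{\mathcal{T}}
\newcommand\hp{\widehat{p}}
\newcommand\tK{\widetilde{K}}
\newcommand\pp{{\not\!\partial}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CS}{cs}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\IM}{Im}
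\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An index theorem for the determinant]{An index theorem for the determinant of a non self-adjoint elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the large parameter asymptotics, to all orders, of the zeta-regularized determinant of an elliptic differential operator with parameter on a closed manifold. The order and the dimension are arbitrary, no symmetry is assumed, and the symbol with parameter need not have an Agmon angle. The logarithm of the determinant is a sum of integrals of universal local invariants and of one non-local term. This term is a Wess--Zumino functional of the principal symbol, defined by complex cobordism. As an application, we show that the $\theta$-term induced by any elliptic coupling of fermions to a sphere-valued field is an integer multiple of the Adams $e$-invariant. For Dirac operators we obtain the Wess--Zumino, $\theta$- and Hopf terms predicted by Abanov and Wiegmann, and also phases which are roots of unity of orders $12$ and $240$.
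\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%------------------------------------------------------------
\section{Introduction}

Integrating out heavy fermions produces the determinant of a non self-adjoint elliptic operator. Physicists have found many topological terms in its phase, among them Wess--Zumino terms, $\theta$-terms and the Hopf term \cite{Abanov,AW,VY}. Abanov and Braverman \cite{AB} proved several of these formulas and asked for a topological method of computing such phases. Their argument needs a symmetry of the spectrum, which makes the determinant real and reduces the problem to finding a sign.

In this paper we answer their question in the limit of large mass, without any symmetry. Let $D(m)$ be a differential operator of order $\ell$ on a closed $n$-dimensional manifold $M$, which is elliptic with parameter $m$, and let $p$ be its principal symbol with parameter. Our main result is Theorem~\ref{T:main}. It says that {\em as $m\to\infty$,
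\[
 \log\Det D(m)\ \sim\ 2\pi i\,W(\hp)\ +\ \ell\,\zeta(0,D(m))\log m\ +\ \sum_{j\ge0}m^{n-j}\int_M a_j \pmod{2\pi i\ZZ},
\]
where the $a_j$ are universal local invariants, and $W(\hp)\in\CC/\ZZ$ is obtained by integrating the Atiyah--Singer form $\Td\wedge\ch$ over a manifold which bounds the sphere bundle of $T^*M\oplus\RR^2$}. The number $\zeta(0,D(m))$ is local as well. Thus everything non-local in the expansion is computed from the principal symbol by a cobordism construction.

When the eigenvalues of $p$ avoid the spectral cut, the expansion is entirely local. This is a theorem of Burghelea, Friedlander and Kappeler \cite[Appendix]{BFK92}. Their hypothesis makes the class of $p$ in $K^{-1}(T^*M)$ trivial, and it fails for the operators with topological terms. Braverman \cite{Br} identified the phase for first order operators on the circle with the Berry phase. On $\RR^n$, Melin and Sj\"ostrand \cite{MS} treated Fredholm determinants with scalar symbols. Melrose and Rochon \cite{MR} showed that, for operator-valued symbols on $\RR^{2n}$, the constant term of the expansion is a multiplicative and topologically non-trivial function. For Dirac operators, the index theorem of Freed and Lott \cite{FL} computes $\eta$-invariants modulo $\ZZ$, and phases with a variable mass are derived by physical arguments in \cite{CO,Zhao}. To our knowledge, no formula was available for a general elliptic operator when $n>1$.

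We give three applications. The first is a version for determinants of the index theorem for flat bundles \cite{APS}. The second concerns fermions coupled to a field $\phi:M\to S^k$, $k<n$, on a parallelized manifold. We prove that {\em for every elliptic coupling the induced $\theta$-term is the Adams $e$-invariant of $\phi$ multiplied by the degree of the symbol}. In particular, torsion classes with vanishing $e$-invariant cannot be detected by such determinants. Finally, for the Dirac operators of \cite{AW} we show that {\em the local terms do not contribute to the limit of the relative phase}. This gives the geometric phases of the three hierarchies of models in \cite{AW} and the Hopf term of \cite{Abanov}. It also gives phases which are not signs. For example, on the $7$-torus the quaternionic Hopf map produces a primitive $12$-th root of unity.

The sections are arranged in the following way.

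Section~\ref{S:prelim} fixes the class of operators and collects the analytic facts which we use.

Section~\ref{S:main} defines the Wess--Zumino term and states the main theorem, which is proved in Section~\ref{S:proof}.

Section~\ref{S:first} treats the circle and flat bundles.

Section~\ref{S:theta} computes the $\theta$-terms of general couplings, and Section~\ref{S:dirac} is devoted to Dirac operators.

%------------------------------------------------------------
\section{Preliminaries on operators with parameter}\label{S:prelim}

Throughout, $M$ is a closed Riemannian manifold of dimension $n\ge1$, not necessarily orientable, and $E\to M$ is a Hermitian bundle of rank $r$ with a unitary connection $\nabla$.

\subsection{Admissible families}
Fix $\ell\ge1$ and consider the operators
\[
 D(m)\ =\ \sum_{k+l\le \ell} m^l\, D_{kl}\cdot\nabla^k,\qquad D_{kl}\in C^\infty(M,\operatorname{Sym}^kTM\otimes\operatorname{End}E).
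\]
The {\em symbol} of this family is $p(x,\xi)=\sum_{k+l=\ell}D_{kl}(x)\cdot(i\xi)^k$. It is the principal symbol with parameter, evaluated at $m=1$.

\begin{Def}
Let $\calP$ be the set of $r\times r$ matrix polynomials $p$ of degree $\ell$ on $\RR^n$ such that $p(\xi)$ is invertible for all $\xi$, and the homogeneous part of degree $\ell$ has no eigenvalues in $(-\infty,0]$ for $\xi\ne0$. The family $D(m)$ is {\em admissible} if, in orthonormal frames, $p(x,\cdot)\in\calP$ for all $x\in M$.
\end{Def}

The set $\calP$ is open in a finite dimensional vector space. It is preserved by $O(n)\times U(r)$ and by $p\mapsto p^*$. The first condition is ellipticity with parameter. The second says that $\pi$ is a principal angle of each $D(m)$, and it is there to define the determinant. The eigenvalues of $p(x,\xi)$ itself may meet every ray.

\subsection{Local invariants}
Give $D_{kl}$ the weight $\ell-k-l$, the curvatures of $M$ and $E$ the weight $2$, and each covariant derivative the weight $1$. A {\em local invariant of weight $j$} is a polynomial of weight $j$ in the real and imaginary parts of the components of these tensors and of their covariant derivatives, whose coefficients are smooth functions of $p(x,\cdot)\in\calP$, and whose value does not depend on the orthonormal frames. Local invariants are integrated against the Riemannian density.

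\subsection{The determinant}\label{SS:det}
If $D=D(m)$ is invertible, choose an Agmon angle $\theta$ close to $\pi$, define $D^{-s}$ using arguments in $(\theta-2\pi,\theta)$, and put
\[
 \zeta(s,D)=\Tr D^{-s},\qquad \Det D=\exp(-\zeta'(0,D)).
\]
The determinant does not depend on $\theta$, cf.\ \cite[\S2]{AB}, and $\Det D^*=\overline{\Det D}$. Any other principal angle is reduced to $\pi$ by multiplying $D$ by a constant, which changes $\log\Det D$ by a multiple of $\zeta(0,D)$.

By Seeley's theorem \cite{Seeley}, if $X$ is an endomorphism of $E$, then $\Tr XD^{-s}$ is regular at $s=0$. Its value there is the integral of a local density which is polynomial in the lower order coefficients of $D$ and their derivatives. In particular,
\begin{equation}\label{E:zeta0}
 \zeta(0,D(m))\ =\ \sum_{j=0}^n m^{n-j}\int_M z_j,
\end{equation}
where $z_j$ is a local invariant of weight $j$. We also use two standard formulas, cf.\ \cite{KV}. The first is $\delta\zeta(s,D)=-s\Tr(\delta D\,D^{-s-1})$. The second is
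\begin{equation}\label{E:fred}
 \Det\big(Q(1+K)\big)\ =\ \Det Q\cdot\det(1+K).
\end{equation}
Here $Q$ is an invertible elliptic pseudo-differential operator of positive order with principal angle $\pi$, $K$ is smoothing, and $\det$ is the Fredholm determinant.

\subsection{Semiclassical operators}\label{SS:semi}
Put $h=1/m$. Let $\Psi(M)$ be the algebra of $h$-pseudo-differential operators of order $-\infty$ whose local symbols have asymptotic expansions in powers of $h$, with all terms supported in one compact subset of $T^*M$. On $\RR^N$, or on the total space of a vector bundle over $M$, we also require rapid decay in the non-compact directions. We suppress the coefficient bundle from the notation.

The following facts are standard \cite{DS,Zworski}. An element $K\in\Psi(M)$ has norm $O(1)$ and trace norm $O(h^{-n})$. Its kernel on the diagonal has an expansion in the powers $h^{j-n}$, $j\ge0$. If the principal symbol of $1+K$ is invertible, then $1+K$ is invertible in $1+\Psi(M)$ for small $h$.

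Let $\tau(x,x')$ denote parallel transport from $x'$ to $x$ along the short geodesic. For a compactly supported symbol $a$, let $\Op(a)\in\Psi(M)$ be the operator with kernel
\[
 (2\pi h)^{-n}\int_{T_x^*M}e^{-i\langle\exp_x^{-1}x',\,\xi\rangle/h}\,a(x,\xi)\,d\xi\ \tau(x,x'),
\]
cut off to a small neighborhood of the diagonal. Then
\begin{equation}\label{E:hdh}
 h\,\partial_h\Op(a)\ =\ \Op(\xi\cdot\partial_\xi a).
\end{equation}
Suppose that $K\in\Psi(M)$ is obtained by sums, products and inverses from $h^\ell D(1/h)$ and from operators $\Op(a)$, where $a$ is a fixed smooth equivariant function of $p(x,\cdot)$ and $\xi$. The composition formula in normal coordinates shows that the coefficient of $h^{j-n}$ in $\tr K(x,x)$ is a local invariant of weight $j$.

%------------------------------------------------------------
\section{The determinant and the Wess--Zumino term of the symbol}\label{S:main}

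\subsection{Chern--Simons numbers}
By a {\em stably complex manifold} we mean a manifold together with a complex vector bundle $T$ with connection and a homotopy class of stable real isomorphisms between $T$ and the tangent bundle. We write $\Td$ for the Todd form of $T$. For a bundle $V$ with a connection of curvature $F$, not necessarily unitary, we put $\ch V=\tr\exp(-F/2\pi i)$.

Let $Y$ be a closed stably complex manifold of odd dimension. The complex bordism of a product of spaces $BU(k)$ vanishes in odd degrees. Hence $Y$, together with any finite set of complex vector bundles on it, bounds a compact stably complex manifold $Z$. For a bundle with connection $V\to Y$, extend $V$ and the connections to such a $Z$ and set
\[
 \CS(Y,V)\ =\ \int_Z\Td\wedge\ch V\ \in\ \CC/\ZZ.
\]
The same integral over a closed manifold is an integer, so this number does not depend on the choices. We refer to \cite{CF} for these facts.

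\subsection{The Wess--Zumino term}
Let $X$ be a stably complex manifold of even dimension, possibly non-compact, and let $(E,\nabla)$ be a bundle with connection on $X$. Let $g$ be an automorphism of $E$ which equals $1$ outside a compact set $S$. Fix a smooth function $\rho$ on $[0,1]$ which vanishes near $0$ and satisfies $\rho(1-s)=1-\rho(s)$.

Cut $X\times(\CC\setminus0)$ along the positive real axis, and let $2\pi s$ be the polar angle. Give the pull-back of $E$ the connection
\[
 \nabla+\rho(s)\,g^{-1}\nabla g,
\]
and glue the vector $v$ at $s=1$ to the vector $gv$ at $s=0$. The result is a bundle with connection $V_g$. It coincides with $E$ over $X\setminus S$, so it is defined on the complement of $S\times0$ in $X\times\CC$. Let $Y$ be the boundary of a compact smooth domain in $X\times\CC$ whose interior contains $S\times0$. The {\em Wess--Zumino term} of $g$ is
\[
 W(g)\ =\ \CS(Y,V_g)\ \in\ \CC/\ZZ.
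\]
The form $\Td\wedge\ch V_g$ is locally pulled back from $X\times S^1$ or from $X$, so its top degree component vanishes. Any two domains lie in a third one. Hence $W(g)$ does not depend on $Y$. If $X$ is a point, then $e^{2\pi iW(g)}=\det g$. In general, $W$ is a concrete form of the push-forward in differential $K$-theory, cf.\ \cite{FL}, but we shall not use that theory.

\begin{Lem}\label{L:W}
{\rm(a)} $W(1)=0$ and $W(g\oplus g')=W(g)+W(g')$. The number $W(g)$ does not change if $X$ is replaced by a neighborhood of $S$.

{\rm(b)} If $g$ and the connections on $T$ and $E$ depend smoothly on $t\in[0,1]$, with $S$ fixed, then $W$ changes by $\int_{[0,1]\times X\times S^1}\Td\wedge\ch V_g$. If the connections are trivial and $\dim X=2N$, this means that
\begin{equation}\label{E:dW}
 2\pi i\,\frac{d}{dt}W(g)\ =\ \frac{N!}{(2N)!\,(2\pi i)^N}\int_X\tr\big(g^{-1}\dot g\,(g^{-1}dg)^{2N}\big).
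\end{equation}

{\rm(c)} If the connections on $T$ and $E$ are unitary, then $W(g^*)=-\overline{W(g)}$.

{\rm(d)} Let $\calN\to X$ be a Hermitian bundle of rank $k$ with a unitary connection. Make the sphere bundle $X'$ of $\calN\oplus\RR$ stably complex by the pull-back of $T\oplus\calN$. Let $F\to X'$ be associated with a $U(k)$-equivariant bundle with invariant connection on $\CC^k\cup\infty$. If the fiber integral of $\Td(\calN)\ch F$ in $U(k)$-equivariant cohomology is an integer $c$, then $W(g\otimes1_F)=c\,W(g)$.
\end{Lem}

\begin{proof}
For $g=1$ we may take $Y$ empty, and the rest of (a) is clear. For (b), use the cobordism $[0,1]\times Y$, where $Y$ coincides with $X\times S^1$ over a neighborhood of $S$. Elsewhere the integrand is pulled back from $[0,1]\times X$ and vanishes. For trivial connections the curvature of $V_g$ is $d\rho\wedge\vartheta-\rho(1-\rho)\vartheta^2$, where $\vartheta=g^{-1}dg$ on $[0,1]\times X$. Formula \eqref{E:dW} follows from $\int_0^1\rho^N(1-\rho)^Nd\rho=N!^2/(2N+1)!$.

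The Hermitian dual of $V_g$ is $V_{(g^*)^{-1}}$, so $W((g^*)^{-1})=\overline{W(g)}$. Complex conjugation of $\CC$ takes $V_g$ to $V_{g^{-1}}$ and replaces the stably complex structure by the opposite one. Hence $W(g^{-1})=-W(g)$, which proves (c).

For (d), extend both $V_g$ and $\calN$ over a manifold $Z$ bounding $Y$. The sphere bundle of $\calN\oplus\RR$ over $Z$ can be used to compute $W(g\otimes 1_F)$. The fiber integral of the form $\Td(\calN)\wedge\ch F$ is an invariant polynomial in the curvature of $\calN$. This polynomial is the equivariant fiber integral, that is, the constant $c$.
\end{proof}

\subsection{The truncated symbol}
The Levi-Civita connection identifies the tangent bundle of $T^*M$ with the pull-back of $TM\otimes\CC$. We take the vertical vectors as the real part and the horizontal vectors as the imaginary part. This makes $T^*M$ stably complex, with the orientation $\prod_j d\xi_j\wedge dx_j$.

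Choose once and for all a smooth function $R>0$ on $\calP$ such that $p(\xi)$ has no eigenvalues in $(-\infty,0]$ for $|\xi|\ge R(p)$. By averaging we make it invariant under $O(n)\times U(r)$ and under $p\mapsto p^*$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
 \hp\ =\ \chi\,p+(1-\chi),\qquad \chi=\chi_0\big(|\xi|/R(p)\big).
\]
Since $\CC\setminus(-\infty,0]$ is star-shaped about $1$, this is an automorphism of the pull-back of $E$ to $T^*M$. It equals $1$ outside a compact set. We can now state our main result.

\begin{Thm}\label{T:main}
For all $n,r,\ell$ there exist local invariants $a_j$ of weight $j=0,1,\dots$ with the following property. Every admissible family $D(m)$ of order $\ell$, on a bundle of rank $r$ over a closed $n$-dimensional manifold $M$, is invertible for large $m$, and
\begin{equation}\label{E:main}
 \log\Det D(m)\ \sim\ 2\pi i\,W(\hp)\ +\ \ell\,\zeta(0,D(m))\log m\ +\ \sum_{j\ge0}m^{n-j}\int_Ma_j.
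\end{equation}
More precisely, if the sum is restricted to $j<J$, then the two sides differ by $O(m^{n-J})$ modulo $2\pi i\ZZ$.
\end{Thm}

\begin{Rem}
a. By Lemma~\ref{L:W}(b), another choice of $R$ or $\chi_0$ changes $W(\hp)$ by the integral of a local invariant of weight $n$.

b. If $p(x,\xi)$ never has eigenvalues in $(-\infty,0]$, the linear homotopy from $\hp$ to $1$ shows that $W(\hp)$ is the integral of a local density. This is the case considered in \cite{BFK92}. In general $W(\hp)$ is not local, as all the examples below show.

c. The invariants $a_j$ are produced by a finite procedure, but we do not give closed formulas for them. The applications use only their existence.
\end{Rem}

%------------------------------------------------------------
\section{Proof of the main theorem}\label{S:proof}

\subsection{The idea of the proof}
We first replace $\Det D(m)$ by the Fredholm determinant of
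\[
 A\ =\ 1+\Op(\hp-1).
\]
Differentiation in $h$ determines every term in the expansion of $\log\det A$ except the constant one. That term cannot be found by deforming $A$ to $1$, because the class of $\hp$ in $K^{-1}(T^*M)$ is an obstruction. Following the embedding method of Atiyah and Singer \cite{AS}, we move the problem to $\RR^N$, where the obstruction group vanishes. There an operator identity expresses the determinant through a Wess--Zumino term. The resulting local terms depend on the embedding, and in the last step we remove this dependence by a polynomial extrapolation.

All equalities between logarithms are understood modulo $2\pi i\ZZ$.

\begin{Lem}\label{L:reduce}
The operator $P=h^\ell D(1/h)$ is invertible for small $h$, and $\log\Det P-\log\det A$ has an expansion in the powers $h^{j-n}$, $j\ge0$, whose coefficients are integrals of universal local invariants of weight $j$.
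\end{Lem}

\begin{proof}
Put $q=\hp^{\,-1}p$ and $Q=P+\Op(q-p)$. Where $\chi=1$ we have $q=1$. Elsewhere the eigenvalues of $q$ are $(\chi+(1-\chi)/z)^{-1}$, where $z\notin(-\infty,0]$ is an eigenvalue of $p$. Hence
\[
 |(q-\lambda)^{-1}|\ \le\ C\,(1+|\xi|^\ell+|\lambda|)^{-1}
\]
for $\lambda$ in the union of a disc around $0$ and a sector around the negative axis.

For such $\lambda$, the parametrix construction for $Q-\lambda$ gives local symbols $\sum h^jr_j$. Here $r_0=(q-\lambda)^{-1}$, and each $r_j$ with $j\ge1$ is a sum of products containing $r_0$ at least twice. It follows that, for small $h$, the operator $Q-\lambda$ has an inverse of norm $O((1+|\lambda|)^{-1})$ on the semiclassical Sobolev spaces. For large $J$ this inverse differs from the parametrix with $J$ terms by a continuous kernel of size $O(h^{J-J_0}(1+|\lambda|)^{-2})$, with $J_0$ independent of $J$. Integrating against $\lambda^{-s}$, we get
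\[
 Q^{-s}(x,x)\ =\ (2\pi h)^{-n}\sum_{j<J}h^j\int c_j(x,\xi,s)\,d\xi\ +\ O(h^{J-J_0}),
\]
where the remainder is holomorphic near $s=0$, with a uniform estimate. The function $c_j$ is entire in $s$ and is a classical symbol of order $-\ell s-j$ in $\xi$. At $s=0$ it equals $1$ for $j=0$ and $0$ for $j>0$. So the $\xi$-integrals continue meromorphically, and their residues at $s=0$, which are given by the components of degree $-n$, vanish. Differentiating at $s=0$ and computing in normal coordinates, we see that $\log\Det Q$ has an expansion of the required kind.

The operator $Q^{-1}P=1-Q^{-1}\Op(q-p)$ lies in $1+\Psi(M)$ and has principal symbol $\hp$. The same holds for $A_t=(1-t)A+tQ^{-1}P$. Hence these operators, and $P$, are invertible for small $h$. By \eqref{E:fred},
\[
 \log\Det P-\log\det A\ =\ \log\Det Q+\int_0^1\Tr(A_t^{-1}\dot A_t)\,dt.
\]
The last term has the required expansion by Subsection~\ref{SS:semi}.
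\end{proof}

\subsection{Determinants on Euclidean space}
Regard $dx_j,d\xi_j$ $(1\le j\le N)$ as anticommuting constants, and consider the operator-valued one-form
\[
 \Theta\ =\ \sum_{j=1}^N\Big(\frac{\partial}{\partial x_j}\,dx_j-\frac ih\,x_j\,d\xi_j\Big).
\]
If an operator has Weyl symbol $b$, then its commutator with $\Theta$ has Weyl symbol $db$. Also, $\Theta^2$ is the scalar two-form $\kappa=(ih)^{-1}\sum dx_j\wedge d\xi_j$. The next proposition is a counterpart for determinants of the comparison of cyclic cocycles in \cite{ENN}. The same device is used in \cite{Poly} for noncommutative Chern--Simons actions.

\begin{Prop}\label{P:flat}
Let $B\in1+\Psi(\RR^N)$ be a matrix operator with invertible principal symbol $b$, and put $\alpha=B^{-1}[\Theta,B]$. Then
\begin{equation}\label{E:flat}
 \log\det B\ =\ 2\pi i\,W(b)\ +\ \sum_{k=1}^N\frac1{k\binom{2k}k}\,\frac{\kappa^{N-k}\Tr(\Theta\alpha^{2k-1})}{\kappa^N}\ +\ O(h).
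\end{equation}
Here each fraction is a ratio of two forms of degree $2N$.
\end{Prop}

\begin{proof}
Adding an identity block changes neither side. Since $\pi_{2N}(GL)=0$, we may therefore assume that $b$ is joined to $1$ by a compactly supported homotopy. Quantizing it, we get a path from $1$ to $B$ in $1+\Psi(\RR^N)$, invertible for small $h$. Along this path put
\[
 u=B^{-1}\dot B,\qquad \Theta'=B^{-1}\Theta B,\qquad T_k=\Tr(\Theta\alpha^{2k-1}),\qquad U_k=\Tr(u\alpha^{2k}).
\]
The operators $u$ and $\alpha$ have kernels in the Schwartz class, so all the traces below exist and are graded cyclic. From $\alpha=\Theta'-\Theta$ and $\Theta'^2=\Theta^2=\kappa$ we obtain
\[
 \Theta\alpha=-\alpha\Theta',\qquad \Theta'\alpha=-\alpha\Theta,\qquad \Theta\Theta'+\Theta'\Theta=2\kappa-\alpha^2.
\]
In particular, $\alpha^2$ commutes with $\Theta$ and $\Theta'$. Since $\dot\alpha=\Theta'u-u\Theta'$, cyclicity gives
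\[
 \dot T_k\ =\ \sum_{j=0}^{2k-2}(-1)^j\,\Tr\Big(u\,\big(\alpha^{2k-2-j}\Theta\alpha^j\Theta'+\Theta'\alpha^{2k-2-j}\Theta\alpha^j\big)\Big).
\]
Each of the $k$ terms with even $j$ equals $2\kappa U_{k-1}-U_k$. Each of the $k-1$ terms with odd $j$ equals $2\kappa U_{k-1}$. Hence $\dot T_k=(4k-2)\kappa U_{k-1}-kU_k$, or
\[
 \frac{\dot T_k}{k\binom{2k}k}\ =\ \frac{\kappa\,U_{k-1}}{\binom{2k-2}{k-1}}-\frac{U_k}{\binom{2k}k}.
\]
Multiply by $\kappa^{N-k}$ and sum over $k$. As $U_0=\frac d{dt}\log\det B$, we get the exact identity
\[
 \frac d{dt}\log\det B\ =\ \frac{U_N}{\binom{2N}N\kappa^N}\ +\ \frac d{dt}\sum_{k=1}^N\frac{\kappa^{N-k}T_k}{k\binom{2k}k\kappa^N}.
\]
Now $\kappa^N=N!\,(i/h)^N\prod d\xi_j\wedge dx_j$, and the trace is $(2\pi h)^{-N}$ times the integral of the symbol. So the first term on the right equals the right hand side of \eqref{E:dW} for the path of principal symbols, up to $O(h)$. Integration in $t$ proves \eqref{E:flat}.
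\end{proof}

\subsection{Embeddings}
Let $\iota:M\to\RR^N$ be an isometric embedding with normal bundle $\nu$ of rank $k=N-n\ge1$. Let $e:E\to M\times\CC^L$ be an isometric embedding of bundles. We call $\iota$ {\em wide} if its normal exponential map is an embedding on the vectors of length at most $3$.

A quantity attached to $(M,E,\nabla,p,\iota,e)$, with $\iota$ wide, will be called {\em extrinsic} if it is represented by $\int_MF$ with $F$ of the following kind. In local coordinates and unitary frames, $F(x)$ is a fixed smooth function of finitely many derivatives at $x$ of $\iota$, $e$, $p$ and the connection form. Its value does not depend on the coordinates and frames. It is invariant under $O(N)\times U(L)$, and it is an affine function of the point $\iota(x)$.

\subsection{The Bott projection}\label{SS:bott}
On $L^2(\RR^k,\Lambda\CC^k)$ consider Witten's operator \cite{Witten}
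\[
 H\ =\ (hd+y\wedge)+(hd+y\wedge)^*.
\]
On $j$-forms, $H^2=-h^2\Delta+|y|^2+h(2j-k)$. The operator $H$ commutes with $O(k)$ and anticommutes with the grading $\epsilon=(-1)^j$. Its kernel is spanned by the invariant function $e^{-|y|^2/2h}$. Fix a smooth odd function $f$ which equals $\pi$ on $[1,\infty)$, and define the orthogonal projections
\[
 \Pi_1=\tfrac12\big(1+\epsilon\cos f(H)+\sin f(H)\big),\qquad \Pi_0=\tfrac12(1-\epsilon).
\]
They preserve the finite dimensional spectral subspace $V$ on which $|H|\le1$, and they coincide on $V^\perp$.

On $\operatorname{Ker}H$ we have $\Pi_1=1$ and $\Pi_0=0$. On its complement in $V$, the invariant involution $i\epsilon\operatorname{sign}H$ conjugates each $\Pi_j$ to $1-\Pi_j$. Comparing characters, we obtain an isomorphism of $O(k)$-modules
\begin{equation}\label{E:index}
 \Pi_1V\ \cong\ \Pi_0V\oplus\CC.
\end{equation}

We can write $\Pi_1-\Pi_0=\epsilon f_1(H^2)+Hf_2(H^2)$ with $f_1,f_2\in C_c^\infty(\RR)$. By the functional calculus \cite[Ch.~8]{DS}, this operator lies in $\Psi(\RR^k)$, and the terms of its symbol are supported in the ball $|y|^2+|\eta|^2\le1$. The principal symbols $\pi_j(y,\eta)$ of $\Pi_j$ are obtained by replacing $H$ with $w\wedge+(w\wedge)^*$, where $w=y+i\eta$.

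Using the normal connection, we write the points of $T^*\nu$ as $(x,\xi,y,\eta)$, where $\xi$ and $\eta$ are the horizontal and vertical parts of a covector at $y\in\nu_x$. Put $g=1+e(\hp-1)e^*$ and
\begin{equation}\label{E:b}
 b\ =\ b_1b_0^{-1},\qquad b_j\ =\ 1+(g(x,\xi)-1)\otimes\pi_j(y,\eta).
\end{equation}
Then $b$ is an automorphism of $\CC^L\otimes\Lambda\nu$ over $T^*\nu$, and $b-1$ has compact support, on which $|y|\le1$. If $\iota$ is wide, we extend $b$ by the identity to an automorphism of the trivial bundle $\CC^L\otimes\Lambda\CC^N$ over $T^*\RR^N$.

\begin{Lem}\label{L:thom}
Let $\iota$ be wide. There exists $B\in1+\Psi(\RR^N)$ with principal symbol $b$ such that $\det B=\det A\cdot(1+O(h^\infty))$. The sum over $k$ in \eqref{E:flat} has an expansion in integer powers of $h$ whose coefficients are extrinsic.
\end{Lem}

\begin{proof}
Put $K=e(A-1)e^*$. Choose $K'\in\Psi(M)$, with kernel supported near the diagonal, such that $1+K'$ is inverse to $1+K$ modulo $O(h^\infty)$. View sections of $\Lambda\nu$ over $\nu$ as sections of the Hilbert bundle over $M$ with fibers $L^2(\nu_x,\Lambda\nu_x)$. The operators $\Pi_j$ and the space $V$ define parallel endomorphisms and a parallel subbundle of this bundle. Let $\tK$ be the operator with kernel $K(x,x')\otimes\tau(x,x')$, where $\tau$ is the parallel transport in the Hilbert bundle, and define $\tK'$ in the same way. These operators are uniformly bounded, commute with $\Pi_j$, and preserve the sections of $V$ and of $V^\perp$.

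{\em Step 1: the determinant.} The generators of $\mathfrak{so}(k)$ act on $V$ with norm $O(h^{-1})$. Indeed, up to constant matrices they are $h^{-1}$ times quadratic expressions in $y$ and $h\partial_y$, and $H^2\le1$ on $V$. So the holonomy of $V$ around a small geodesic triangle $x,x'',x'$ is
\[
 1+O\big(h^{-1}\dist(x,x'')\dist(x'',x')\big).
\]
The kernels of $K$ and $K'$ are $O(h^{-n}(1+\dist/h)^{-J})$ for every $J$. By Schur's test, $1+\tK'\Pi_j$ is a two-sided inverse of $1+\tK\Pi_j$ modulo $O(h)$ on the sections of $V$. Hence $1+\tK\Pi_j$ has a uniformly bounded inverse there. Define
\[
 B'\ =\ (1+\tK\Pi_1)(1+\tK\Pi_0)^{-1}
\]
on the sections of $V$, and $B'=1$ on those of $V^\perp$. By \eqref{E:index}, the bundles $\Pi_1V$ and $\Pi_0V\oplus\CC$ are isomorphic together with their connections. Therefore
\[
 \det B'\ =\ \det(1+K)\ =\ \det A.
\]

{\em Step 2: the symbol.} In a local trivialization of $\nu$ with connection form $\omega^\nu$,
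\[
 \tau(x+hv,x)\,y\ =\ y-h\,\omega^\nu(v)y+O(h^2|v|^2|y|).
\]
Substitute $x'=x+hv$ in the integral defining $\tK$ and expand in $h$. This shows that $\tK$ acts on symbols as an $h$-pseudo-differential operator with principal symbol $g(x,\xi)-1$, whose lower order terms and remainders grow at most polynomially in $(y,\eta)$. Such growth is absorbed by a rapidly decaying factor. Hence $C=\tK(\Pi_1-\Pi_0)$ lies in $\Psi(\nu)$. Likewise, right multiplication by $\tK$ or $\tK'$ preserves $\Psi(\nu)$, and multiplies the principal symbol by $g-1$ or $g^{-1}-1$.

Put $G=1+\tK'\Pi_0$ and $S=1-G(1+\tK\Pi_0)$. Then $CS^j\in h^j\Psi(\nu)$, and
\[
 B'-1\ =\ C(1+\tK\Pi_0)^{-1}\ =\ \sum_{j<J}CS^jG\ +\ CS^J(1+\tK\Pi_0)^{-1}.
\]
Here the inverse is needed only on the sections of $V$, because $C$ vanishes on those of $V^\perp$. The last term has trace norm $O(h^{J-N})$. So, modulo $O(h^\infty)$ in trace norm, $B'$ is an element of $1+\Psi(\nu)$ with principal symbol $b$. All terms of the symbol of $B'-1$ are supported where $|y|^2+|\eta|^2\le1$ and $|\xi|\le2R(p)$. Cut off to $|y|<2$, transfer to $\RR^N$, and extend by the identity. This gives $B$. Since $B'$ has a uniformly bounded inverse, the determinant changes by a factor $1+O(h^\infty)$.

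{\em Step 3: locality.} The terms of the Weyl symbol of $B$ are produced by the formulas for composition and for change of variables. So, at a point of $T^*\nu$ over $x\in M$, they depend smoothly on that point and on finitely many derivatives of the data at $x$. The construction commutes with Euclidean motions and with $U(L)$. The same then holds for the symbols of the powers of $\alpha$. The symbol of $\Theta$ is affine in $\iota(x)$. Integration over the fibers of $T^*\nu\to M$ proves the last assertion.
\end{proof}

\begin{Lem}\label{L:Wthom}
The difference $W(b)-W(\hp)$ is extrinsic.
\end{Lem}

\begin{proof}
Write $\approx$ for equality up to an extrinsic quantity. By Lemma~\ref{L:W}(b), a homotopy of automorphisms or of connections which is given by a fixed local formula changes $W$ by such a quantity. Deform the trivial connection on $\CC^L$ linearly to the direct sum of $\nabla$ and the projected connection on $e(E)^\perp$. This gives $W(g)\approx W(\hp)$.

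The coordinate $z=\eta+iy$ identifies $T^*\nu$ with the total space of the pull-back $\calN$ of $\nu\otimes\CC$ to $T^*M$. Over the tubular neighborhood we now have two identifications of the tangent bundle of $T^*\nu$ with $(TM\oplus\nu)\otimes\CC=\CC^N$. One comes from $\calN$ and the other from $T^*\RR^N$. They differ by a block triangular matrix with positive definite diagonal blocks, so they are homotopic. After a linear deformation of connections, we may thus compute $W(b)$ on $\calN$. By Lemma~\ref{L:W}(a), we may also compute it on the sphere bundle $X'$ of $\calN\oplus\RR$.

On $X'$ both $b_1-1$ and $b_0-1$ have compact support. The usual rotation joins $b_1b_0^{-1}\oplus1$ to $b_1\oplus b_0^{-1}$. Let $F_j$ be the range of $\pi_j$, with the projected connection. Deforming the connections to block diagonal ones, we get
\[
 W(b)\ \approx\ W(g\otimes1_{F_1})+W(g^{-1}\otimes1_{F_0}).
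\]
Since $w=i\bar z$, the projections $\pi_j$ are $U(k)$-equivariant, where $U(k)$ acts on $\Lambda\CC^k$ through the dual representation. The bundle $F_0$ is pulled back from $T^*M$, so the fiber integral of $\ch F_0$ is zero. The difference $F_1-F_0$ is trivial at $z=\infty$ and equals $\Lambda^{\rm even}\calN^*-\Lambda^{\rm odd}\calN^*$ at $z=0$. In terms of the Chern roots $t_j$ of $\calN$, the equivariant fiber integral of $\ch F_1$ is therefore
\[
 \prod_j\frac{1-e^{-t_j}}{t_j}\ =\ \Td(\calN)^{-1}.
\]
Lemma~\ref{L:W}(d) now gives $W(b)\approx W(g)$.
\end{proof}

The next lemma removes the embedding. When we rescale the metric, we keep $p$ fixed in orthonormal frames.

\begin{Lem}\label{L:intrinsic}
Let $I(M,E,\nabla,p)\in\CC/2\pi i\ZZ$ be invariant under constant rescaling of the metric, and extrinsic for all $N>n$ and $L\ge r$. Then $I$ is the integral of a local invariant of weight $n$.
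\end{Lem}

\begin{proof}
{\em Step 1: reduction to a polynomial.} Let $F$ represent $I$, and let $\iota$ be any isometric embedding. For large $t$ the map $t\iota$ is a wide embedding for the rescaled metric. In rescaled coordinates, the derivatives of order $j$ of $\iota$ are multiplied by $t^{1-j}$, those of $e$ and $p$ by $t^{-j}$, and those of the connection form by $t^{-1-j}$. We assign them the weights $j-1$, $j$ and $j+1$. As $F$ is affine in $\iota(x)$, its integral for the rescaled data is $t^{n+1}\psi(1/t)$, with $\psi$ smooth up to $0$. This function is constant modulo $2\pi i\ZZ$, hence constant. So it equals the Taylor coefficient of order $n+1$ of $\psi$.

We may therefore replace $F$ by the part of weight $n$ of its Taylor series. Then $I=\int_MF$ for all isometric embeddings. The new $F$ is polynomial in the variables of non-zero weight, and involves derivatives of order at most $n+2$.

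{\em Step 2: Gram kernels.} Put
\[
 \calK(x,x')=\langle\iota(x),\iota(x')\rangle,\qquad \calT(x,x')=e(x)^*e(x').
\]
Work in normal coordinates and in a radially parallel frame at $x$. Use $O(N)\times U(L)$ to put $d\iota(x)$ and $e(x)$ in standard position. The polynomial $F$ remains invariant under $O(N-n)\times U(L-r)$. By the first fundamental theorem of invariant theory \cite{Weyl}, it depends on $\iota$ and $e$ as a polynomial in the products $\langle\partial^\beta\iota,\partial^\gamma\iota\rangle$ and $(\partial^\beta e)^*\partial^\gamma e$. These are derivatives of $\calK$ and $\calT$ at $(x,x)$, of order at most $J=2n+4$. Choose such an expression of weight $n$, and average it over $O(n)\times U(r)$.

We obtain a density $F(\calK,\calT)$ which is defined for {\em every} symmetric kernel $\calK$ and Hermitian kernel $\calT$, and is polynomial in their $J$-jets on the diagonal. Its integral equals $I$ whenever the kernels come from isometric embeddings. Consider the kernels
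\[
 \calK_*=-\tfrac12\dist^2,\qquad \calT_*=\tau
\]
near the diagonal. Their Taylor coefficients are universal polynomials in the curvatures and their derivatives. Hence $F(\calK_*,\calT_*)$ is a local invariant of weight $n$. It remains to show that its integral is $I$, for some $N$ and $L$ which depend only on $n$ and $r$.

{\em Step 3: extrapolation.} Let $v_1,v_2,\dots$ be the monomials of degree at most $J$ in the coordinates of an embedding $M\subset\RR^{2n+1}$. Their $J$-jets span the space of $J$-jets at every point. So there are smooth functions $u_j$ such that $\calK_*$ and $\sum u_j(x)v_j(x')$ have the same $J$-jet on the diagonal. Symmetrizing and putting $\iota_\pm=(u\pm v)/2$, we obtain, to order $J$,
\[
 \calK_*(x,x')\ =\ \langle\iota_+(x),\iota_+(x')\rangle-\langle\iota_-(x),\iota_-(x')\rangle.
\]
In the same way, multiplying the $v_j$ by $n+r$ sections which generate $E^*$, we find maps $e_\pm$ from $E$ to a trivial bundle such that, to order $J$,
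\[
 \calT_*(x,x')\ =\ e_+(x)^*e_+(x')-e_-(x)^*e_-(x').
\]

Fix a small $\delta>0$, and let $g^M$ be the metric of $M$. By Nash's theorem \cite{Nash}, the metric $g^M-\delta|d\iota_-|^2$ is induced by an embedding $\iota'$ into a Euclidean space whose dimension depends only on $n$. Choose also $e':E\to M\times\CC^{n+r}$ with $e'^*e'=1-\delta e_-^*e_-$. For small $s\ge0$ put
\[
 \iota_s\ =\ \Big(\sqrt{1-s}\;\iota',\ \sqrt{(1-s)\delta-s}\;\iota_-,\ \sqrt s\;\iota_+\Big),
\]
and define $e_s$ by the same formula. These are isometric embeddings into spaces whose dimensions $N,L$ depend only on $n,r$. To order $J$, their kernels are
\[
 \calK_s=(1-s)\calK_0+s\calK_*,\qquad \calT_s=(1-s)\calT_0+s\calT_*.
\]
The right hand sides make sense for all real $s$, and $\int_MF(\calK_s,\calT_s)$ is a polynomial in $s$. For small $s\ge0$ it equals $I$ modulo $2\pi i\ZZ$. So it is constant, and we may put $s=1$.
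\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By \eqref{E:hdh} and Subsection~\ref{SS:semi},
\[
 h\,\partial_h\log\det A\ =\ \Tr\big(A^{-1}\Op(\xi\cdot\partial_\xi\hp)\big)\ \sim\ \sum_{j\ge0}h^{j-n}\int_Ma_j',
\]
where $a_j'$ is a universal local invariant of weight $j$. Hence there are constants $c,c'$ such that
\[
 \log\det A\ \sim\ c+c'\log h+\sum_{j\ne n}\frac{h^{j-n}}{j-n}\int_Ma_j'.
\]
Suppose that $M$ has a wide embedding. Then Proposition~\ref{P:flat} and Lemmas~\ref{L:thom} and~\ref{L:Wthom} show that $c'=0$ and that $c-2\pi iW(\hp)$ is extrinsic.

Multiplying the metric by $t^2$ has the same effect on $A$, modulo $O(h^\infty)$, as replacing $h$ by $h/t$. Every $M$ has a wide embedding after such a rescaling. So $c'=0$ in all cases, and $c$ is invariant under rescaling. The number $W(\hp)$ is invariant too, since the Levi-Civita connection does not change. By Lemma~\ref{L:intrinsic}, $c-2\pi iW(\hp)$ is the integral of a universal local invariant of weight $n$.

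Finally, $\Det D(m)=m^{\ell\zeta(0,D(m))}\Det P$, and \eqref{E:main} follows from Lemma~\ref{L:reduce}. \hfill$\square$

%------------------------------------------------------------
\section{First examples}\label{S:first}

\subsection{The circle}
Let $E$ be a line bundle with holonomy $\lambda$ over a circle of length $\beta$, and let $D(m)=\nabla_{d/dt}-m$. The truncation of the symbol $i\xi-1$ winds once around $0$. We can take $Y=S^1\times S^2$, and $V_{\hp}$ is the tensor product of $E$ with a line bundle of degree $\pm1$ on $S^2$. One finds $e^{2\pi iW(\hp)}=-\lambda$. The sign appears because the Todd form of a disc, relative to the translation invariant framing of its boundary, has integral $1/2$. This agrees with the exact value $\Det D(m)=1-\lambda e^{m\beta}$, which follows from \cite{BFK91}.

\subsection{Flat bundles}
Let $D(m)$ be any admissible family, and let $F\to M$ be a flat Hermitian bundle of rank $f$. Using the tensor product connection, we obtain a family $D_F(m)$ on $E\otimes F$. The following is an analogue, for non self-adjoint operators, of the index theorem for flat bundles of Atiyah, Patodi and Singer \cite{APS}.

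\begin{Thm}
The number $W_F=W(\hp\otimes1_F)-f\,W(\hp)$ lies in $\RR/\ZZ$ and depends only on $F$ and on the class of $\hp$ in $K^{-1}(T^*M)$. Moreover,
\[
 \frac{\Det D_F(m)}{(\Det D(m))^f}\ =\ e^{2\pi iW_F}+O(m^{-\infty}).
\]
\end{Thm}

\begin{proof}
The form $\ch F$ is the constant $f$. By Lemma~\ref{L:W}(a,b), $W_F$ does not change under stabilization, or under deformation of $\hp$ and of the connections. It is real because $\hp$ can be deformed to a unitary automorphism. The family $D_F(m)$ is locally isomorphic to the sum of $f$ copies of $D(m)$. Apply Theorem~\ref{T:main} to both families. All the local terms cancel.
\end{proof}

%------------------------------------------------------------
\section{The $\theta$-term and the Adams $e$-invariant}\label{S:theta}

In this section the symbol depends on a field with values in a sphere. The coupling is arbitrary. In particular, it need not be of first order or rotation invariant.

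\subsection{The setting}\label{SS:sigma}
Suppose that $M$ is parallelized by an orthonormal frame, and let $\omega$ be the Levi-Civita connection form. Give $E=M\times\CC^r$ the connection $d+\sigma(\omega)$, where $\sigma$ is a unitary representation of $\operatorname{Spin}(n)$, possibly trivial. Let $1\le k<n$ or $k=n+1$. A {\em coupling} is a smooth map $y\mapsto p_y$ from $S^k$ to $\calP$. For $\phi:M\to S^k$, let $D_\phi(m)$ be the family with symbol $p_\phi(x,\xi)=p_{\phi(x)}(\xi)$ and with no coefficients of positive weight. We write $\phi_0$ for the constant map to a point $y_0$.

The map $(y,\xi)\mapsto\hp_{y_0}(\xi)^{-1}\hp_y(\xi)$ descends to $S^k\wedge S^n=S^{n+k}$. Its class in $\pi_{n+k}(GL)$ is the {\em degree} of the coupling. It is zero if $n+k$ is even. If $n+k=2j+1$, it is the integer
\begin{equation}\label{E:deg}
 \deg p\ =\ \pm\,\frac{j!}{(2j+1)!\,(2\pi i)^{j+1}}\int_{S^k\times\RR^n}\tr(\hp^{\,-1}d\hp)^{2j+1}.
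\end{equation}
The sign depends only on $n$ and $k$, and we fix it so that \eqref{E:theta} below holds.

\subsection{The topological term}
Let $n+k$ be odd. We define $\Gamma(\phi)\in\RR/\ZZ$ as follows. Let $\vol$ be the invariant volume form on $S^k$ with integral $1$. If $k=n+1$, choose a homotopy $\Phi$ from $\phi_0$ to $\phi$ and put
\[
 \Gamma(\phi)\ =\ \int_{[0,1]\times M}\Phi^*\vol.
\]
This is the classical Wess--Zumino functional. If $k<n$, the preimage $\Sigma$ of a regular value of $\phi$ is a stably framed manifold of odd dimension. Using the trivial connections, put
\[
 \Gamma(\phi)\ =\ \CS(\Sigma,\CC).
\]
By a theorem of Conner and Floyd \cite{CF}, this is, up to sign, the complex Adams $e$-invariant of the framed bordism class of $\Sigma$. It depends only on the homotopy class of $\phi$. In dimensions $n-k=1,3,7$, the image of the $e$-invariant is cyclic of order $2$, $12$, $240$ respectively \cite{Adams}. If $n+k$ is even, we put $\Gamma=0$.

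\begin{Thm}\label{T:theta}
For every coupling there are forms $\beta_j$ on $S^k$, and polynomials $\kappa_j$ in the entries of $\omega$ and $d\omega$, such that
\begin{equation}\label{E:theta}
\begin{gathered}
 W(\hp_\phi)-W(\hp_{\phi_0})\ =\ \deg p\cdot\Gamma(\phi)+\Lambda(\phi)-\Lambda(\phi_0),\\
 \text{where}\quad\Lambda(\phi)=\sum_j\int_M\kappa_j\wedge\phi^*\beta_j.
\end{gathered}
\end{equation}
If every $p_y$ is $\operatorname{Spin}(n)$-equivariant, the $\kappa_j$ can be taken $SO(n)$-invariant.

Consequently, the expansion of $\log(\Det D_\phi/\Det D_{\phi_0})$ consists of the term $2\pi i\deg p\cdot\Gamma(\phi)$ and of integrals of local expressions in $\phi$ and the frame.
\end{Thm}

\begin{proof}
Let $W^0$ be the Wess--Zumino term computed with the trivial connections on $TM$ and $E$. Apply Lemma~\ref{L:W}(b) to the path $t\omega$, and integrate over $t$, $\xi$ and $S^1$. We see that $W(\hp_\phi)-W^0(\hp_\phi)$ has the form $\Lambda(\phi)$. In the equivariant case the integrand does not change under constant rotations of the frame. It remains to study $W^0$.

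Let $k=n+1$. By \eqref{E:dW}, $W^0(\hp_\phi)-W^0(\hp_{\phi_0})=\int\Phi^*\Omega$, where $\Omega$ is the form on $S^k$ obtained by integrating the form in \eqref{E:deg} over $\RR^n$. Write $\Omega=\deg p\cdot\vol+d\beta$ and use Stokes' theorem.

Let $k<n$. Every form of degree $2n+1$ on $[0,1]\times S^k\times\RR^n$ vanishes. By \eqref{E:dW}, for a map $g:S^k\times\RR^n\to GL$ which equals $1$ outside a compact set, $W^0(g_\phi)$ depends only on the homotopy class of $g$. By Lemma~\ref{L:W}(a), it is additive under products. Hence
\[
 W^0(\hp_\phi)-W^0(\hp_{\phi_0})\ =\ W^0(g_\phi),\qquad g_y=\hp_{y_0}^{\,-1}\hp_y.
\]
If $n+k$ is even, $g$ is stably null-homotopic and we are done. Otherwise deform $g$ so that $g-1$ is supported in $O\times\RR^n$, where $O$ is a small disc around a regular value of $\phi$. Then $\phi^{-1}(O)=\Sigma\times O$, and we may compute $W^0(g_\phi)$ on $\Sigma\times\RR^{n+k}$. Take $Y=\Sigma\times S^{n+k+1}$. The bundle $V_{g_\phi}$ is pulled back from the sphere, and the integral of its Chern character over the sphere is $\pm\deg p$. If $Z$ bounds $\Sigma$, then $Z\times S^{n+k+1}$ bounds $Y$. This gives $W^0(g_\phi)=\pm\deg p\int_Z\Td$, as required.

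The last assertion follows from Theorem~\ref{T:main}.
\end{proof}

For $n=3$ and $k=2$, a formula for the coefficient of the Hopf term as a momentum space invariant was proposed by Volovik and Yakovenko \cite{VY}. The next corollary shows that, on torsion classes, no further $\theta$-term can hide in the local part.

\begin{Cor}
Let $M$ be a flat torus with a constant frame, and let $k<n$. Let $\theta(\phi)\in\RR/2\pi\ZZ$ be the imaginary part of the constant term in the expansion of $\log(\Det D_\phi/\Det D_{\phi_0})$. Suppose that $\theta(\phi)$ depends only on the homotopy class of $\phi$. If $\phi$ equals $y_0$ outside a ball and represents an element of finite order in $\pi_n(S^k)$, then $\theta(\phi)=2\pi\deg p\cdot\Gamma(\phi)$.
\end{Cor}

\begin{proof}
The difference of the two sides is represented by the integral of a real local density which vanishes where $\phi$ is locally equal to $y_0$. Along a homotopy this integral is continuous and is constant modulo $2\pi$, hence constant. It is additive for maps with disjoint supports. So it defines a homomorphism $\pi_n(S^k)\to\RR$, which vanishes on torsion.
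\end{proof}

%------------------------------------------------------------
\section{The phase of the determinant of a Dirac operator}\label{S:dirac}

\subsection{The setting}
We keep the notation of Section~\ref{S:theta} and assume that $n+k$ is odd. The frame defines a spin structure on $M$. Let $\pp=\sum\gamma^j\nabla_j$ be the Dirac operator, written with Hermitian matrices $\gamma^j$, so that $\pp$ is skew-adjoint. For $y=(y^0,\dots,y^k)\in S^k$ put
\[
 V(y)=\sum_{a=0}^ky^a\tau_a\quad(n\text{ odd}),\qquad V(y)=y^0+i\gamma_*\sum_{a=1}^ky^a\tau_a\quad(n\text{ even}).
\]
Here $\gamma_*$ is the chirality operator, and the $\tau_a$ are anticommuting Hermitian involutions which act irreducibly on an auxiliary space. The operators of Abanov and Wiegmann \cite{AW} are, up to a factor $i$,
\[
 D_\phi(m)\ =\ \pp+m\,V(\phi).
\]
The symbol $p_y(\xi)=i\gamma\cdot\xi+V(y)$ satisfies $p^*p=|\xi|^2+|y|^2$, and its leading part has imaginary eigenvalues. So the family is admissible.

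The symbol is linear in $(\xi,y)\in\RR^{n+k+1}$ and has size $2^{(n+k-1)/2}$. Its restriction to the unit sphere is therefore the generator of $\pi_{n+k}(GL)$ given by an irreducible Clifford module \cite{ABS}. Radial projection identifies $S^k\times\RR^n$ with the complement of $\{y=0\}$ in this sphere. Near $\{y=0\}$ there are no eigenvalues in $(-\infty,0]$, so truncation does not change the homotopy class. Thus $\deg p=\pm1$.

\begin{Thm}\label{T:dirac}
Suppose that $k=n+1$, or that $k=n-1\ge2$, or that $k<n$ and $M$ is a flat torus with a constant frame. Then, for every $\phi:M\to S^k$,
\[
 \lim_{m\to\infty}\,\arg\frac{\Det D_\phi(m)}{\Det D_{\phi_0}(m)}\ =\ 2\pi\deg p\cdot\Gamma(\phi)\pmod{2\pi},\qquad \deg p=\pm1.
\]
\end{Thm}

\begin{Rem}
a. For $k=n+1$ we get the Wess--Zumino term of the third hierarchy of \cite{AW}. If $\phi$ takes values in a sphere of constant latitude, then $\Gamma(\phi)$ is its degree multiplied by the fraction of the volume of $S^{n+1}$ cut off by that sphere. This is the $\theta$-term of the second hierarchy. For the equator it gives the sign $(-1)^{\deg\phi}$, as in \cite{AB}.

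b. For $k=n-1$ the limiting phase is $(-1)^q$, where $q$ is the number of circles in $\Sigma$ with non-bounding framing. This is the $\theta$-term of the first hierarchy. For $M=S^3$, the parity of $q$ is that of the Hopf invariant, as predicted in \cite{Abanov}. Every closed spin $3$-manifold is covered, and the answer is the spin bordism invariant discussed in \cite{FKS}.

c. Let $\phi$ be the composition of a map $T^7\to S^7$ of degree one with the Hopf map $S^7\to S^4$. The limiting phase is a primitive $12$-th root of unity. For $T^{15}\to S^{15}\to S^8$ it is a primitive $240$-th root of unity.
\end{Rem}

Let $c(\phi)=2\pi iW(\hp_\phi)+\int_Ma_n$ be the constant term of \eqref{E:main} for $D_\phi$. The theorem rests on two lemmas.

\begin{Lem}\label{L:real}
The limit in Theorem~\ref{T:dirac} exists and equals $\IM(c(\phi)-c(\phi_0))$. Moreover,
\begin{equation}\label{E:imc}
 \IM\big(c(\phi)-c(\phi_0)\big)\ =\ 2\pi\deg p\cdot\Gamma(\phi)+\Lambda'(\phi)-\Lambda'(\phi_0),
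\end{equation}
where $\Lambda'$ is a real functional of the same form as $\Lambda$ in \eqref{E:theta}, with $SO(n)$-invariant $\kappa_j$.
\end{Lem}

\begin{proof}
A local invariant $a$ of weight $j$, evaluated on $D_\phi$, is an $SO(n)$-invariant polynomial in the derivatives of $\phi$ and of the metric in normal coordinates. Its coefficients are functions of $\phi(x)$. Write it as $a^++a^-$, where $a^+$ is even and $a^-$ is odd under reversal of orientation. In a frame of opposite orientation, $D_\phi^*$ has the same form as $D_\phi$. To see this for odd $n$, reverse all the frame vectors. For even $n$, reverse the first one and conjugate by $\gamma^1$. So the value of $a$ on $D_\phi^*$ is $a^+-a^-$.

We now use Gilkey's counting argument, in the form given in \cite[\S2]{ABP}. By invariant theory, each term of $a^-$ contains an alternation over $n$ indices. A derivative of $\phi$ has weight at least $1$ and carries at most one of these indices. A derivative of the metric has weight at least $2$ and carries at most two. Hence $a^-=0$ for $j<n$. For $j=n$ only $d\phi$ and the curvature occur, and the Bianchi identity shows that $a^-$ is a sum of products of Pontryagin forms with forms $\phi^*\beta$.

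Compare coefficients in $\Det D_\phi^*=\overline{\Det D_\phi}$ and $\zeta(0,D_\phi^*)=\overline{\zeta(0,D_\phi)}$. We find that $\int a_j$ and $\int z_j$ are real for $j<n$. The term $\int z_n$ in \eqref{E:zeta0} does not depend on $\phi$, since $\phi$ enters only through $mV(\phi)$. This proves the first assertion.

By Theorem~\ref{T:theta} and the description of $a_n^-$, it remains to show that
\[
 J\ =\ \IM\int_M\big(a_n^+(\phi)-a_n^+(\phi_0)\big)
\]
vanishes. Comparing the constant terms for $D_\phi$ and $D_\phi^*$, and using Lemma~\ref{L:W}(c), we get
\[
 \int_M(a_n^+-a_n^-)\ =\ \overline{\int_M(a_n^++a_n^-)}\pmod{2\pi i\ZZ}.
\]
So $J\in\pi\ZZ$ for every $\phi$ and every metric, and $J$ is invariant under deformations of both. If $k=n+1$, we can deform $\phi$ to $\phi_0$, and $J=0$.

If $k<n$, deform $\phi$ so that it equals $y_0$ outside a tube $\Sigma\times O$ and depends only on the second factor inside it. Take a metric which is a product on the tube. After integration over $O$, $J$ becomes the integral over $\Sigma$ of an $O(n-k)$-invariant polynomial in the curvature of $\Sigma$ and its derivatives. Every homogeneous part of this polynomial has even weight $w$. Its integral is multiplied by $t^{n-k-w}$ when the metric of $\Sigma$ is multiplied by $t^2$. Since $n-k$ is odd and $J$ does not depend on $t$, we conclude that $J=0$.
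\end{proof}

\begin{Lem}\label{L:rot}
For $G\in SO(k+1)$, the difference $c(G\phi)-c(\phi)$ does not depend on $\phi$.
\end{Lem}

\begin{proof}
For odd $n$, the operators $D_{G\phi}$ and $D_\phi$ are conjugate. For even $n$, put $X=\frac i2\gamma_*\tau_a$. This matrix anticommutes with $\pp$, and the infinitesimal rotation in the plane $(y^0,y^a)$ changes $D_\phi$ by $XD_\phi+D_\phi X$. It therefore changes $\log\Det D_\phi$ by $2\Tr(XD_\phi^{-s})|_{s=0}$. By Subsection~\ref{SS:det}, this is the integral of a polynomial in $mV(\phi)$ and its derivatives. Its constant term in $m$ does not depend on $\phi$. The rotations in these planes generate $SO(k+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:dirac}}
We have $\Gamma(G\phi)=\Gamma(\phi)$, and $\Gamma$ vanishes on constant maps. By \eqref{E:imc} and Lemma~\ref{L:rot}, the continuous function $G\mapsto\Lambda'(G\phi)-\Lambda'(G\phi_0)$ is constant modulo $2\pi$, hence constant. Averaging over $G$, we may replace the forms $\beta_j$ by $SO(k+1)$-invariant ones. These are spanned by $1$ and $\vol$, so
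\[
 \Lambda'(\phi)-\Lambda'(\phi_0)\ =\ \int_M\kappa'\wedge\phi^*\vol,
\]
where $\kappa'$ is an $SO(n)$-invariant polynomial in $\omega$ and $d\omega$, of degree $n-k$ as a form. If $k=n+1$, there is no such term. If $k=n-1\ge2$, then $\kappa'$ is an invariant linear function on $\mathfrak{so}(n)$, and it vanishes because $n\ge3$. On a flat torus with a constant frame, $\omega=0$. In each case the theorem follows from Lemma~\ref{L:real}. \hfill$\square$

%------------------------------------------------------------
\end{document}
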